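\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lcap}{\operatorname{cap}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\test}{\mathcal{C}^{\infty}_{c}}

\begin{document}

\title[Closed range for $\dbar$ on planar domains]{A short proof of the closed range criterion for the $\dbar$-operator on planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\dbar$, closed range, logarithmic capacity, Poincar\'e--Dirichlet inequality}

\begin{abstract}
Gallagher, Lebl, and Ramachandran characterized the planar open sets on which $\dbar$ has closed range in $L^{2}$ in three ways: by the Poincar\'e--Dirichlet inequality, by the capacity inradius, and by bounded functions whose Laplacian has a positive lower bound. We give a short proof of their theorem. It starts from the definition of logarithmic capacity and uses no equilibrium measures, eigenfunctions, or boundary value problems.
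\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of the potential-theoretic description of those open sets $\Omega\subset\CC$ on which the $\dbar$-operator has closed range.

Throughout, $\dbar$ is the operator $u\mapsto u_{\bar z}$, defined on all $u\in L^{2}(\Omega)$ whose distributional derivative $u_{\bar z}$ lies in $L^{2}(\Omega)$. We write $\|\cdot\|$ for the $L^{2}$-norm, and $H_{0}^{1}(\Omega)$ for the closure of $\test(\Omega)$ in the Sobolev space $H^{1}(\Omega)$. The \emph{Poincar\'e--Dirichlet inequality} on $\Omega$ is the assertion that, for some $C>0$,
\begin{align}\label{E:Poincare}
  \|v\|\leq C\|\nabla v\|\qquad\forall\;v\in H_{0}^{1}(\Omega).
\end{align}
With $\lcap$ denoting logarithmic capacity and $\DD(a,R)$ the open disc of radius $R$ about $a$, the \emph{capacity inradius} of $\Omega$ is
$$
\rho_{\lcap}(\Omega)=\sup\Bigl\{R\geq0:\;\inf_{a\in\CC}\lcap\bigl(\DD(a,R)\setminus\Omega\bigr)=0\Bigr\}.
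$$
The following result is due to Gallagher, Lebl, and Ramachandran \cite[Theorem 1.3]{GLR}.

\begin{theorem}\label{T:main}
For every open set $\Omega\subset\CC$, these four conditions are equivalent:
\begin{itemize}
  \item[(1)] The range of $\dbar$ is closed in $L^{2}(\Omega)$.
  \item[(2)] Inequality \eqref{E:Poincare} holds for some $C>0$.
  \item[(3)] $\rho_{\lcap}(\Omega)<\infty$.
  \item[(4)] Some bounded, real-valued $\varphi\in\mathcal{C}^{\infty}(\Omega)$ satisfies $\triangle\varphi>c$ on $\Omega$ for a constant $c>0$.
\end{itemize}
\end{theorem}

The difficulty lies in ``(2)$\Rightarrow$(3)'' and ``(3)$\Rightarrow$(4)'', and we simplify both.

In \cite{GLR}, condition (3) is derived by showing that the first Dirichlet eigenvalue of a disc changes little when a set of small capacity is removed. The set is enlarged to a smooth one by Choquet's theorem. An eigenfunction is then corrected by the solution of a Dirichlet problem, and the correction is compared with an equilibrium potential by means of boundary regularity. We keep the idea that a small set is seen by a potential which is nearly constant in the mean, but we use the potential of \emph{finitely many points}. Its truncation vanishes near the set, so it can be inserted in \eqref{E:Poincare} directly. One integration by parts then gives an explicit lower bound for the capacity.

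The function in (4) is obtained in \cite{GLR} as a series $\sum e^{-4p_{a}}$, where the $p_{a}$ are equilibrium potentials indexed by a lattice. This requires convergence of the series and its derivatives, and a geometric lower bound for $|\nabla p_{a}|$. We keep the lattice, but use
$$\varphi=\sum_{a}\,(\sigma*p_{a}-p_{a})$$
with a radial mollifier $\sigma$. By the mean value property this sum is locally finite, and its Laplacian can be read off. The device of subtracting a potential from its average is borrowed from work of Berndtsson and Ortega Cerd\`a \cite{BOC} on interpolation and sampling.

The other steps are not new. Our proof of ``(1)$\Leftrightarrow$(2)'' is a condensed form of the duality argument in \cite{GLR}. That ``(4)$\Rightarrow$(2)'' has a direct proof is pointed out by Gallagher \cite{Gal}, who credits Curry for the observation and Lee \cite[Lemma 7.6]{Lee} and Cheng--Yau \cite{CY} for the argument; we use a variant.

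The paper \cite{Gal} carries the method of \cite{GLR} over to $\mathbb{R}^{n}$, $n\geq3$. Two-sided bounds for the best constant in \eqref{E:Poincare} by a related capacitary radius were proved by Maz'ya and Shubin \cite{MS}; see also Bozzola and Brasco \cite{BB} and, for logarithmic capacity, Chen and Xiong \cite{CX}. The equivalence of (2) and (4) is closely tied to the fact that (2) holds exactly when the torsion function of $\Omega$ is bounded, see van den Berg and Carroll \cite{BC}. None of these results is used here. We need only measure theory, basic properties of Sobolev spaces and of $\ln|z|$, and the open mapping and closed range theorems.

Section \ref{S:prelims} contains the proof of ``(1)$\Leftrightarrow$(2)'' and two classical facts on capacity. The cycle (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(2) is proved in Sections \ref{S:necessity}, \ref{S:sufficiency}, and \ref{S:weight}.

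\section{Preliminaries}\label{S:prelims}

\subsection{The $\dbar$-operator and the Poincar\'e--Dirichlet inequality}
The closed range theorem says that a closed, densely defined Hilbert space operator has closed range if and only if its adjoint does, see \cite[Theorem 1.1.1]{Hor}.

\begin{proposition}\label{P:duality}
Conditions (1) and (2) of Theorem \ref{T:main} are equivalent.
\end{proposition}

\begin{proof}
Consider the operator $Tv=-v_{z}$ in $L^{2}(\Omega)$ with domain $H_{0}^{1}(\Omega)$. For $v\in\test(\Omega)$, integration by parts gives
$$4\|Tv\|^{2}=(-\triangle v,v)=\|\nabla v\|^{2},$$
so $2\|Tv\|=\|\nabla v\|$ on all of $H_{0}^{1}(\Omega)$. Hence $T$ is closed, and $\test(\Omega)$ is dense in its domain for the graph norm. The definition of the distributional derivative now says that $T^{\star}=\dbar$. Thus (1) holds if and only if $T$ has closed range.

Moreover, $T$ is injective: if $Tv=0$, then the extension of $v$ by zero lies in $H^{1}(\CC)$ and has zero gradient, so it is a constant in $L^{2}(\CC)$, that is, $0$. By the open mapping theorem, the bounded injection $T:H_{0}^{1}(\Omega)\to L^{2}(\Omega)$ has closed range if and only if $\|v\|+\|\nabla v\|$ is bounded by a constant multiple of $\|Tv\|=\frac12\|\nabla v\|$. This is (2).
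\end{proof}

\subsection{Two facts from potential theory in the plane}
The potential and the energy of a compactly supported Borel probability measure $\mu$ are
$$p_{\mu}(z)=\int\ln|z-w|\;d\mu(w),\qquad I_{\mu}=\int p_{\mu}\;d\mu.$$
The function $p_{\mu}$ is upper semicontinuous, is harmonic off $\supp\mu$, and satisfies $\triangle p_{\mu}=2\pi\mu$ as a distribution. By definition, $\lcap(E)$ is the supremum of $e^{I_{\mu}}$ over all such $\mu$ with $\supp\mu\subset E$, and $\lcap(\emptyset)=0$. In particular, capacity is monotone and translation invariant, and $\lcap(tE)=t\lcap(E)$ for $t>0$.

The next two lemmata are weak forms of the theorems of Fekete--Szeg\H{o} and Frostman, see \cite[Section 5.5 and Theorem 3.3.4]{Ran}. We include their standard proofs to keep the note self-contained. The inductive choice of points in the first is that of Leja \cite{Leja}.

\begin{lemma}\label{L:small}
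If $K\neq\emptyset$ is compact and $\lcap(K)<\delta$, then there are $n\geq1$ and $w_{1},\dots,w_{n}\in K$ such that
$$\frac1n\sum_{j=1}^{n}\ln|z-w_{j}|<\ln\delta\qquad\forall\;z\in K.$$
\end{lemma}

\begin{proof}
Otherwise, starting from any $w_{1}\in K$, we can successively choose $w_{n+1}\in K$ with $\sum_{j\leq n}\ln|w_{n+1}-w_{j}|\geq n\ln\delta$. Let $\mu_{n}$ put mass $1/n$ at each of $w_{1},\dots,w_{n}$. Summing these inequalities gives, for every $m>0$,
$$\iint\max\{\ln|z-w|,-m\}\;d\mu_{n}(z)\,d\mu_{n}(w)\geq\frac{n-1}{n}\ln\delta-\frac{m}{n}.$$
A subsequence of $\{\mu_{n}\}$ converges weak-$*$ to a probability measure $\mu$ on $K$. The integrand is continuous, so we may pass to the limit along this subsequence. Letting $m\to\infty$ afterwards yields $I_{\mu}\geq\ln\delta$, which contradicts $\lcap(K)<\delta$.
\end{proof}

\begin{lemma}\label{L:large}
If $E$ has diameter at most $1$ and $\lcap(E)>\delta>0$, then there is a probability measure $\mu$ with compact support in $E$ such that $p_{\mu}\geq4\ln\delta-\ln2$ on $\CC$.
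\end{lemma}

\begin{proof}
Take $\nu$ supported in $E$ with $I_{\nu}>\ln\delta$, and note that $\ln|z-w|\leq0$ on $E\times E$. By Markov's inequality, the compact set $F=\{z\in\supp\nu:p_{\nu}(z)\geq2\ln\delta\}$ has $\nu(F)\geq\frac12$. Thus $\mu=\nu|_{F}/\nu(F)$ satisfies $\mu\leq2\nu$, and so $p_{\mu}\geq2p_{\nu}\geq4\ln\delta$ on $F$. Given $z\in\CC$, let $z'$ be a point of $F$ nearest to $z$. Then $|z'-w|\leq2|z-w|$ for all $w\in F$, whence $p_{\mu}(z)\geq p_{\mu}(z')-\ln2$.
\end{proof}

\section{Proof of ``(2)$\Rightarrow$(3)'' of Theorem \ref{T:main}}\label{S:necessity}

\begin{proposition}\label{P:necessity}
If \eqref{E:Poincare} holds on $\Omega$, then $\rho_{\lcap}(\Omega)<\infty$.
\end{proposition}

\begin{proof}
Replacing a function $\chi(z)$ by $\chi(z/R)$ multiplies $\|\chi\|$ by $R$ and leaves $\|\nabla\chi\|$ unchanged. So we may fix $R>0$ and a real-valued $\chi\in\test(\DD(0,R))$ with $|\chi|\leq1$ and
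$$\eta:=\|\chi\|-C\|\nabla\chi\|>0,$$
the norms being taken over $\CC$. Suppose that $\lcap(\DD(a,R)\setminus\Omega)<\delta<2R$ for some $a\in\CC$. We claim that
\begin{align}\label{E:claim}
  L:=\ln\frac{2R}{\delta}\leq\frac{\sqrt{2\pi}\,R}{\eta}.
\end{align}
This is a positive lower bound for $\delta$ which does not depend on $a$, so it gives $\rho_{\lcap}(\Omega)\leq R$.

Translate $\Omega$ so that $a=0$. The compact set $K=\supp\chi\setminus\Omega$ has capacity less than $\delta$, and it is not empty because $\chi$ violates \eqref{E:Poincare}. With $w_{1},\dots,w_{n}\in K$ from Lemma \ref{L:small}, set
$$p(z)=\frac1n\sum_{j=1}^{n}\ln|z-w_{j}|,\qquad h=\max\{p-\ln\delta,\,0\}.$$
The function $h$ vanishes on the open set $\{p<\ln\delta\}\supset K$ and is locally Lipschitz on $\CC$. Hence $\chi h$ and $\chi^{2}h$ are Lipschitz with compact support in $\Omega$; in particular, they lie in $H_{0}^{1}(\Omega)$. Now $p$ is harmonic on $\Omega$, while $\nabla h=\nabla p$ on $\{h>0\}$ and $\nabla h=0$ almost everywhere on $\{h=0\}$. Therefore
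\begin{align*}
  0=\int_{\Omega}\nabla p\cdot\nabla(\chi^{2}h)\;dA
  &=\int_{\Omega}\bigl(\chi^{2}|\nabla h|^{2}+2\chi h\,\nabla\chi\cdot\nabla h\bigr)\;dA\\
  &=\|\nabla(\chi h)\|^{2}-\|h\nabla\chi\|^{2},
\end{align*}
which is the identity behind Caccioppoli's inequality. On $\DD(0,R)$ we have $p\leq\ln(2R)$, so $0\leq h\leq L$ there. Thus \eqref{E:Poincare} yields
\begin{align}\label{E:first}
  \|\chi h\|\leq C\|h\nabla\chi\|\leq CL\|\nabla\chi\|.
\end{align}
On the other hand,
$$0\leq L-h(z)\leq\frac1n\sum_{j=1}^{n}\ln\frac{2R}{|z-w_{j}|}\qquad\forall\;z\in\DD(0,R).$$
The $j$-th logarithm has $L^{2}$-norm $\sqrt{2\pi}\,R$ on the disc $\DD(w_{j},2R)$, which contains $\DD(0,R)$. Consequently,
\begin{align}\label{E:second}
  \|\chi(L-h)\|\leq\sqrt{2\pi}\,R.
\end{align}
Adding \eqref{E:first} and \eqref{E:second} gives $L\|\chi\|\leq CL\|\nabla\chi\|+\sqrt{2\pi}\,R$, which is \eqref{E:claim}.
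\end{proof}

\begin{remark}
Let $\lambda_{1}(\Omega)^{-1/2}$ denote the best constant in \eqref{E:Poincare}. A function $\chi$ as above exists whenever $R^{2}>C^{2}\lambda_{1}(\DD(0,1))$. So the proof also gives the sharp inequality
$$\lambda_{1}(\Omega)\,\rho_{\lcap}(\Omega)^{2}\leq\lambda_{1}(\DD(0,1)),$$
which, as noted in \cite{Gal}, is implicit in \cite{GLR}.
\end{remark}

\section{Proof of ``(3)$\Rightarrow$(4)'' of Theorem \ref{T:main}}\label{S:sufficiency}

\begin{proposition}\label{P:sufficiency}
If $\rho_{\lcap}(\Omega)<\infty$, then $\Omega$ satisfies condition (4).
\end{proposition}

\begin{proof}
Both conditions are invariant under dilations, so we may assume that $\rho_{\lcap}(\Omega)<\frac12$. Then there is a $\delta>0$ with $\lcap(\DD(a,\frac12)\setminus\Omega)>\delta$ for all $a\in\CC$. For each $a$ in the lattice $\Lambda=\mathbb{Z}+\sqrt{-1}\,\mathbb{Z}$, Lemma \ref{L:large} provides a probability measure $\mu_{a}$, supported in $\DD(a,\frac12)\setminus\Omega$, whose potential satisfies $p_{a}\geq4\ln\delta-\ln2$ on $\CC$.

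Fix a radial function $\sigma\in\test(\DD(0,3))$ with $\sigma\geq0$ and $\int\sigma\,dA=1$ such that $\sigma\geq c$ on $\DD(0,2)$ for some $c>0$. Define
$$\varphi_{a}=\sigma*p_{a}-p_{a},\qquad\varphi=\sum_{a\in\Lambda}\varphi_{a}.$$

The mean of $\ln|z-\zeta|$ over the circle $|\zeta|=r$ is $\ln\max\{|z|,r\}$. Hence $(\sigma*\ln|\cdot|)(z)\geq\ln|z|$, with equality for $|z|\geq3$. Convolving with $\mu_{a}$ shows that $\varphi_{a}\geq0$, and that $\varphi_{a}=0$ outside $\DD(a,4)$. Since $p_{a}\leq\ln8$ on $\DD(a,7)$, we have on $\DD(a,4)$
$$\varphi_{a}\leq\ln8-(4\ln\delta-\ln2)=4\ln(2/\delta).$$
The discs $\DD(a,4)$, $a\in\Lambda$, form a locally finite family, and no point lies in more than $64$ of them. Thus the sum defining $\varphi$ is locally finite, and $0\leq\varphi\leq256\ln(2/\delta)$.

Each $p_{a}$ is harmonic on $\Omega$, and $\sigma*p_{a}$ is smooth with Laplacian $2\pi\,\sigma*\mu_{a}$. So $\varphi\in\mathcal{C}^{\infty}(\Omega)$ and
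$$\triangle\varphi(z)=2\pi\sum_{a\in\Lambda}\int\sigma(z-w)\;d\mu_{a}(w)\qquad\forall\;z\in\Omega.$$
All these integrals are non-negative. Given $z$, choose $a\in\Lambda$ with $|z-a|<1$. Then $\sigma(z-w)\geq c$ for $w\in\supp\mu_{a}$, and so $\triangle\varphi(z)\geq2\pi c>c$.
\end{proof}

\section{Proof of ``(4)$\Rightarrow$(2)'' of Theorem \ref{T:main}}\label{S:weight}

\begin{proposition}\label{P:weight}
If a real-valued $\varphi\in\mathcal{C}^{\infty}(\Omega)$ satisfies $|\varphi|\leq M$ and $\triangle\varphi>c>0$, then \eqref{E:Poincare} holds with $C=e^{M}/\sqrt{c}$.
\end{proposition}

\begin{proof}
By density, and by splitting into real and imaginary parts, it suffices to treat real-valued $v\in\test(\Omega)$. Expanding the square and integrating by parts,
\begin{align*}
  0\leq\int_{\Omega}|\nabla v+v\nabla\varphi|^{2}e^{\varphi}\;dA
  &=\int_{\Omega}\bigl(|\nabla v|^{2}e^{\varphi}+\nabla(v^{2}e^{\varphi})\cdot\nabla\varphi\bigr)\;dA\\
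  &=\int_{\Omega}\bigl(|\nabla v|^{2}-v^{2}\triangle\varphi\bigr)e^{\varphi}\;dA.
\end{align*}
Hence $ce^{-M}\|v\|^{2}\leq e^{M}\|\nabla v\|^{2}$.
\end{proof}

Propositions \ref{P:duality}, \ref{P:necessity}, \ref{P:sufficiency}, and \ref{P:weight} together prove Theorem \ref{T:main}.

\end{document}
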